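\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\usepackage{hyperref}

\def\epsilon{\varepsilon}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\WW{\mathcal{W}}
\def\cA{\mathcal{A}}
\def\cN{\mathcal{N}}
\def\Hom{\operatorname{Hom}}
\def\Ec{E_{\mathrm{c}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Ferenczi models for discrete spectrum]{Minimal Ferenczi subshifts of linear complexity realize every discrete spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every aperiodic ergodic system with discrete spectrum is measurably isomorphic to a minimal Ferenczi subshift with spacers in $\{0,1\}$ and with at most $5\ell$ words of each length $\ell$.
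These models are topologically weakly mixing and have topological rank two.
In particular, minimal Ferenczi subshifts can have irrational measurable eigenvalues, which answers a question of Arbul\'u and Durand.
We also determine all the pairs of groups that occur as the continuous and the measurable eigenvalues of a minimal Ferenczi subshift, for each topological rank and each number of towers of nonvanishing measure.
\end{abstract}

\maketitle

\section{Introduction}

A rank one transformation is built by repeatedly cutting a single tower into columns, adding spacers and stacking.
Recording the spacers gives a subshift on two letters \cite{Fer96}.
When the number of spacers put on each column is uniformly bounded, this subshift is minimal and uniquely ergodic, and Arbul\'u and Durand \cite{AD23} call it a \emph{minimal Ferenczi subshift}.

The bound on the spacers strongly restricts the eigenvalues.
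There are only finitely many continuous eigenvalues \cite{GZ19}, and if the numbers of cuts are bounded too, then all measurable eigenvalues are rational \cite{ELR14}.
For arbitrary cuts, the results of \cite{AD23} depend on two integers: the topological rank $d$, which is the number of towers in the natural Kakutani--Rokhlin partitions, and the number $d'$ of these towers whose measure stays away from zero.
It is shown there that measurable eigenvalues are continuous if $d'=d$, that they are rational if $d'\ge 2$, and that $\exp(2\pi i/p)$, with $p$ prime, can be a noncontinuous eigenvalue whenever $d'<d$.
Whether irrational eigenvalues can occur when $d'=1$ is left open \cite[Section 5.3]{AD23}.

Without the bound on the spacers there is no restriction, since every ergodic system with discrete spectrum has rank one by a theorem of del Junco \cite{Jun76}.
Danilenko and Vieprik \cite{DV21} gave explicit rank one constructions having any given irrational eigenvalue, and constructions isomorphic to the rotation when the angle is well approximable.
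These results do not assert a uniform bound on the spacers or a linear bound on the complexity.

Which group rotations have symbolic models of linear complexity is a problem in its own right.
Sturmian subshifts provide them for the circle.
Codings of linear complexity of almost every translation of the two-dimensional torus are obtained in \cite{PN20,BST23}, while codings by piecewise translations in dimension $D$ have at least $D\ell+1$ words of length $\ell$ \cite{BB13}.
Creutz and Pavlov \cite{CP23} realize certain rotations on one-dimensional groups with very low complexity, and Guenais and Parreau \cite{GP06} construct three-interval exchanges whose Kronecker factor has infinite rank.
In a related direction, there is a topologically weakly mixing system of topological rank two with all roots of unity as eigenvalues \cite{DFM19}, and every countable subgroup of the circle containing infinitely many roots of unity is the eigenvalue group of a uniquely ergodic Toeplitz subshift \cite{DL96}.

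Our main result, Theorem~\ref{t:main}, states that \emph{every} aperiodic ergodic system with discrete spectrum is measurably isomorphic to a minimal Ferenczi subshift $X$ with spacers in $\{0,1\}$ whose complexity satisfies
\[
p_X(\ell)\le 5\ell \quad\text{for all } \ell\ge 1,
\qquad\text{and}\qquad
\limsup_{\ell\to+\infty}\frac{p_X(\ell)}{\ell}\le 4 .
\]
No Diophantine condition is needed, and the group of eigenvalues may have any finite or infinite rank.
This answers the question of \cite{AD23} and strengthens del Junco's theorem.
To our knowledge, it was not known that all these systems have a model of linear complexity, even among arbitrary subshifts and with a constant depending on the system.

We then complete the description of eigenvalues begun in \cite{AD23}.
Theorem~\ref{t:classification} shows that the continuous eigenvalues can form any finite subgroup of the circle.
The measurable ones form the same group if $d'=d$, an arbitrary finite group containing it if $2\le d'<d$, and an arbitrary countable group containing it if $d'=1$.

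As in \cite{DV21}, we use spacers to correct the phases of approximate eigenfunctions.
Two further difficulties arise here.
First, to keep the complexity linear we can afford only one type of correction at each scale.
A counting argument, valid for every frequency vector, provides suitable scales.
Second, the eigenfunctions must separate points.
For this we choose the height of each tower close to the inverse of a new eigenvalue.
That eigenvalue locates a point in the tower up to a small error, and the old eigenvalues remove the error.

\subsection{Organization}

Section~\ref{s:prelim} collects the facts on Ferenczi subshifts that we use.
Section~\ref{s:criteria} gives a necessary condition to be an eigenvalue and a sufficient condition for discrete spectrum.
In Section~\ref{s:layered} we introduce layered words, bound the complexity they produce and carry out one step of the construction.
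The two theorems are proved in Section~\ref{s:realization}.

We write $\NN=\{0,1,2,\ldots\}$.
For $y\in\RR^D$, we denote by $|y|$ the supremum norm and by $\|y\|$ the distance from $y$ to $\ZZ^D$ in this norm.
For a finite set $F\subseteq\RR$ and $z\in\ZZ$, we put $\|z\|_F=\max_{\alpha\in F}\|z\alpha\|$.
A set of integers is \emph{syndetic} if, for some $M$, it meets every interval of $M$ consecutive positive integers.

\section{Preliminaries}\label{s:prelim}

\subsection{Basics on eigenvalues and discrete spectrum}

We write eigenvalues additively.
For a minimal and uniquely ergodic system $X$, let $E(X)$ (resp.\ $\Ec(X)$) be the set of $\alpha\in\RR$ such that $\exp(2\pi i\alpha)$ is a measurable (resp.\ continuous) eigenvalue.
These are countable subgroups of $\RR$ containing $\ZZ$.
Such a subgroup is either cyclic, equal to $\frac1e\ZZ$ for some integer $e\ge1$, or dense in $\RR$.

To a countable group $\ZZ\subseteq E\subseteq\RR$ we associate the compact metrizable group $G_E=\Hom(E/\ZZ,\RR/\ZZ)$ and the rotation $R_E$ of $G_E$ by the inclusion map.
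This rotation is uniquely ergodic and its group of eigenvalues is $E$.
By the Halmos--von Neumann theorem, an ergodic invertible system with discrete spectrum on a standard probability space is isomorphic to $R_E$, where $E$ is its group of eigenvalues.
It is aperiodic if and only if $E$ is dense.

\subsection{Ferenczi subshifts}

Let $q_n\ge2$ be integers and let $(a_{n,i}:n\ge0,\ 0\le i<q_n)$ be a bounded family in $\NN$, the \emph{spacers}.
The \emph{generating words} $\WW=(w_n)_{n\ge0}$ are
\[
w_0=0,\qquad w_{n+1}=w_n1^{a_{n,0}}w_n1^{a_{n,1}}\cdots w_n1^{a_{n,q_n-1}}w_n .
\]
We put $h_n=|w_n|$, so that $h_n\ge 3^n$.
Let $X_\WW\subseteq\{0,1\}^\ZZ$ be the set of sequences all of whose factors occur in some $w_n$, and let $S$ be the shift.
The \emph{complexity} $p_{X_\WW}(\ell)$ is the number of words of length $\ell$ occurring in $X_\WW$.

Let $\cA_\WW$ be the set of values taken by $a_{n,i}$ for infinitely many $n$, and let $d_\WW=\#\cA_\WW$.
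We always assume $d_\WW\ge2$.
The subshift $X_\WW$ is minimal because the spacers are bounded.
It is aperiodic because, for $a=\min\cA_\WW$, each word $w_n1^a$ can be followed by both letters.
These are the \emph{minimal Ferenczi subshifts}.

We encode the $n$th step by its \emph{spacer word}
\[
v_n=a_{n,0}a_{n,1}\cdots a_{n,q_n-1}1 .
\]
Thus $w_{n+1}1$ is the image of $v_n$ under the morphism $a\mapsto w_n1^a$.
Conversely, words $v_n$ of length at least $3$, ending with $1$ and written on a common finite subset of $\NN$, define a sequence $\WW$.

The \emph{$h$-weight} of a word $u$ on $\NN$, denoted by $\langle u\rangle_h$, is $h|u|$ plus the sum of the letters of $u$.
The \emph{$h$-position} of an occurrence of a letter in $u$ is the $h$-weight of the prefix preceding it.
Let $C_n$ be the set of $h_n$-positions of the $q_n+1$ letters of $v_n$.
These are the places where the copies of $w_n$ start in $w_{n+1}$.
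We also have
\begin{equation}\label{eq:height}
h_{n+1}=\langle v_n\rangle_{h_n}-1 .
\end{equation}

We will use the following results from \cite[Section 4]{AD23}.
The second one is due to Gao and Ziegler \cite{GZ19}.

\begin{proposition}\label{p:known}
Let $X_\WW$ be a minimal Ferenczi subshift.
\begin{enumerate}
\item It is uniquely ergodic and its topological rank is $d_\WW$.
\item A real number $\alpha$ belongs to $\Ec(X_\WW)$ if and only if $(h_n+a)\alpha\in\ZZ$ for all $a\in\cA_\WW$ and all large $n$.
In particular, $\Ec(X_\WW)$ is cyclic, and it equals $\ZZ$ if $\{0,1\}\subseteq\cA_\WW$.
\item The system induced on the cylinder $[0]$ is conjugate to a uniquely ergodic Toeplitz subshift.
It is measurably isomorphic to its maximal equicontinuous factor, the odometer $\varprojlim\ZZ/(|v_0|\cdots|v_n|)\ZZ$.
\end{enumerate}
\end{proposition}

The invariant probability measure of $X_\WW$ is always denoted by $\mu$.

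\subsection{Towers and clean sequences}

The recognizability proved in \cite[Section 3]{AD23} gives each point of $X_\WW$ a canonical decomposition into blocks $w_n1^a$, which refines its decomposition at level $n+1$.
Let $B_n(a)$ be the clopen set of points for which a block $w_n1^a$ starts at the origin, and let $B_n=\bigcup_aB_n(a)$.
The sets $S^jB_n(a)$, $0\le j<h_n+a$, partition $X_\WW$, and
\begin{equation}\label{eq:towers}
B_n=\bigsqcup_{s\in C_n}S^sB_{n+1},
\qquad
\frac1{h_n+\bar a}\le\mu(B_n)\le\frac1{h_n},
\end{equation}
where $\bar a$ is the largest spacer.
The proportions $\nu_n(a)=\mu(B_n(a))/\mu(B_n)$ are determined by the relations
\begin{equation}\label{eq:nu}
(q_n+1)\nu_n(a)=\#\{0\le i<q_n:a_{n,i}=a\}+\nu_{n+1}(a).
\end{equation}

We say that $\WW$ is \emph{clean} if there is a set $\cA_\mu\subseteq\cA_\WW$ such that $\liminf_n\nu_n(a)>0$ for $a\in\cA_\mu$ and $\nu_n(a)\to0$ for $a\notin\cA_\mu$.
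We then put $d_{\WW_\mu}=\#\cA_\mu$.
The tower indexed by $a$ has measure $\nu_n(a)+o(1)$, so these are the notions used in \cite{AD23}.
Every $\WW$ has a clean subsequence generating the same subshift.

\section{Measurable eigenvalues through spacer words}\label{s:criteria}

\subsection{A necessary condition}

The following is a version of the Veech criterion of \cite[Section 5.1]{AD23} for arbitrary return times.
The argument is classical.

\begin{lemma}\label{l:veech}
Let $(t_n)$ be integers such that $\liminf_n\mu(B_n\cap S^{-t_n}B_n)/\mu(B_n)>0$.
Then $\|t_n\alpha\|\to0$ for every $\alpha\in E(X_\WW)$.
If $\WW$ is clean, this applies to $t_n=h_n+a$ for every $a\in\cA_\mu$.
\end{lemma}

\begin{proof}
Let $f$ be an eigenfunction of modulus one for $\lambda=\exp(2\pi i\alpha)$, and let $\epsilon>0$.
Choose a function $g$ depending only on the coordinates in some interval $[-R,R]$ and such that $\int|f-g|\,d\mu\le\epsilon$.
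It is constant on each set $S^jB_n$ with $R\le j<h_n-R$.
For large $n$ these disjoint sets have total measure at least $1/2$, so the integral of $|f-g|$ over one of them is at most $2\epsilon\mu(B_n)$.
Since $f\circ S=\lambda f$, there is a constant $z_n$ with $\int_{B_n}|f-z_n|\,d\mu\le2\epsilon\mu(B_n)$.
Hence
\[
|\lambda^{t_n}-1|\,\mu(B_n\cap S^{-t_n}B_n)
=\int_{B_n\cap S^{-t_n}B_n}|f\circ S^{t_n}-f|\,d\mu
\le4\epsilon\mu(B_n),
\]
which gives $\lambda^{t_n}\to1$.
For the last statement, note that $S^{h_n+a}B_n(a)\subseteq B_n$.
\end{proof}

\subsection{A sufficient condition for discrete spectrum}

The first part of the next proposition is the usual construction of eigenfunctions of rank one systems \cite{CN95,DV21}.
The second part adapts the injectivity criterion of \cite[Section 3]{DV21}.
We allow several eigenvalues, and we discard some columns and levels of each tower.

\begin{proposition}\label{p:criterion}
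Let $F_1\subseteq F_2\subseteq\cdots$ be finite subsets of $\RR$ with union $E$, and let $0<\delta_{n+1}\le\delta_n/2$ for $n\ge1$.
Suppose that there are nonempty sets $C_n'\subseteq C_n$ with $\#C_n'\ge(1-\delta_n)\#C_n$ and
\begin{equation}\label{eq:small}
\|z\|_{F_n}\le\delta_n,\qquad z\in C_n'-C_n',\quad n\ge1.
\end{equation}
Then $E\subseteq E(X_\WW)$.
Suppose in addition that $E$ is a group containing $\ZZ$ and that, for all $n\ge 1$,
\begin{equation}\label{eq:separate}
\|z+j\|_{F_{n+1}}>2\delta_{n+1},\qquad z\in C_n'-C_n',\quad j\in\ZZ,\quad 0<|j|\le(1-\delta_n)h_n.
\end{equation}
Then $(X_\WW,S,\mu)$ is isomorphic to $R_E$.
\end{proposition}

\begin{proof}
Let $Y_n$ be the union of the sets $S^{j+s}B_{n+1}$ with $s\in C_n'$ and $n\le j<(1-\delta_n)h_n-n$.
By \eqref{eq:towers}, we have $1-\mu(Y_n)\le2\delta_n+(2n+\bar a)/h_n$, which is summable.
By the Borel--Cantelli lemma, there is an invariant Borel set $Y$ of full measure each of whose points belongs to $Y_n$ for all large $n$.
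For $x\in Y$ and large $n$, let $j_n(x)\in[0,h_n)$ be defined by $x\in S^{j_n(x)}B_n$.
For large $n$ we have
\[
j_{n+1}(x)-j_n(x)\in C_n'\qquad\text{and}\qquad j_n(Sx)=j_n(x)+1.
\]
Fix elements $s_n\in C_n'$.
By \eqref{eq:small}, for $\alpha\in E$ and $x\in Y$ the limit
\[
f_\alpha(x)=\lim_{n\to+\infty}\big(j_n(x)-s_1-\cdots-s_{n-1}\big)\alpha
\]
exists in $\RR/\ZZ$, and $f_\alpha(Sx)=f_\alpha(x)+\alpha$.
This proves the first statement.

Under the additional hypotheses, $\pi(x)=(\alpha\mapsto f_\alpha(x))$ defines a Borel map $\pi:Y\to G_E$ with $\pi\circ S=R_E\circ\pi$.
It sends $\mu$ to the Haar measure, by unique ergodicity of $R_E$.
It remains to show that $\pi$ is injective.

Suppose that $\pi(x)=\pi(x')$, and put $k_n=j_n(x)-j_n(x')$ for large $n$.
Then $\|k_m\alpha\|\to0$ for every $\alpha\in E$, and $k_{m+1}-k_m\in C_m'-C_m'$.
Thus \eqref{eq:small} gives
\[
\|k_{n+1}\|_{F_{n+1}}\le\sum_{m\ge n+1}\delta_m\le2\delta_{n+1}.
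\]
Applying \eqref{eq:separate} with $z=k_{n+1}-k_n$ and $j=k_n$, we obtain $k_n=0$.
Since $n\le j_n(x)<h_n-n$, the points $x$ and $x'$ agree on $[-n,n]$.
This holds for all large $n$, so $x=x'$.
\end{proof}

\section{Layered words}\label{s:layered}

Let $N\ge2$ be an integer.
A word $u$ on $\{0,1\}$ is \emph{$N$-layered} if $u=u_K$ for some $K\ge1$, where $u_0=0$ and, for $0\le k<K$,
\begin{equation}\label{eq:layered}
u_{k+1}=0^{b_k}u_k^{m_k}1^{c_k},\qquad m_k\ge1,\qquad b_k,c_k\ge N|u_k| .
\end{equation}
A layered word always comes with such a decomposition.
Its \emph{core} consists of the $m_0m_1\cdots m_{K-1}$ occurrences of the letter $0$ that come from $u_0$.
Up to a common additive constant, their $h$-positions are the integers
\begin{equation}\label{eq:core}
\sum_{k=0}^{K-1}x_k\langle u_k\rangle_h,\qquad 0\le x_k<m_k .
\end{equation}

\subsection{Computation of the complexity}

The point of the next bound is that it does not depend on the number of layers.

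\begin{lemma}\label{l:complexity}
Suppose that all spacers of $\WW$ belong to $\{0,1\}$ and that $v_n$ is $N$-layered.
Then
\[
p_{X_\WW}(\ell)\le(4+6/N)\,\ell,\qquad h_n\le\ell<h_{n+1}.
\]
\end{lemma}

\begin{proof}
Write $h=h_n$, $A=w_n$, $B=w_n1$ and $v_n=u_K$ as in \eqref{eq:layered}.
Let $U_j$ be the image of $u_j$ under $0\mapsto A$, $1\mapsto B$, so that $U_0=A$ and $U_K=w_{n+1}1$.
Since $|U_j|\le(h+1)|u_j|$, we have
\begin{equation}\label{eq:runs}
|A^{b_j}|\ge\tfrac N2|U_j|\qquad\text{and}\qquad|B^{c_j-1}|\ge\tfrac N2|U_j|,\qquad 0\le j<K.
\end{equation}
Choose $k<K$ with $|U_k|\le\ell<|U_{k+1}|$.
Every word of length $\ell$ of $X_\WW$ occurs in $U_KU_K$ or in $w_{n+1}U_K$.

Call \emph{piece} a word $A^bU_k^{m_k}B^c$ with $b\ge b_k$ and $c\ge c_k-1$.
The word $U_{k+1}$ is a piece.
For $j>k$, the word $U_{j+1}$ is obtained from $U_j^{m_j}$ by extending its first piece to the left and its last piece to the right.
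This decomposes $U_KU_K$ into pieces.
It also decomposes $w_{n+1}U_K$: the final $B$ of the first $U_K$ becomes an $A$, which we attach to the next piece.
Call \emph{joint} a boundary between consecutive pieces in one of these two words.

\begin{claim}
At most $2\ell$ words of length $\ell$ occur across a joint.
If $\ell\le\frac N2|U_k|$, then at most $\ell$ do.
\end{claim}

Indeed, say that a joint is \emph{long} if it is preceded by a power of $B$ and followed by a power of $A$, both of length at least $\ell$.
A word of length $\ell$ occurring across a long joint occurs across the dot in $\cdots BB.AA\cdots$, and there are fewer than $\ell$ such words.
If $\ell\le\frac N2|U_k|$, all joints are long by \eqref{eq:runs}, which gives the second statement.
The first one is clear if $k=K-1$, since there are then only two joints.
If $k<K-1$, a joint is either the middle of an occurrence of $U_{k+1}U_{k+1}$, or lies between $B^{c_j-1}$ and $A^{b_j}$ for some $j\ge k+1$.
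In the latter case it is long by \eqref{eq:runs}.
Each of the two kinds accounts for fewer than $\ell$ words, and the claim follows.

\medskip

The remaining words occur inside a piece, hence in $\cdots AA\,U_k^{m_k}BB\cdots$.
Counting those inside each of the three periodic parts and those across the two boundaries, we find at most
\[
|A|+|U_k|+|B|+2(\ell-1)\le2\ell+|U_k|+2h
\]
of them.
If $k=0$, then $U_k=A$ and there are at most $\ell+2h$.

If $\ell>\frac N2|U_k|$, the total is at most $4\ell+3|U_k|\le(4+6/N)\ell$.
If $\ell\le\frac N2|U_k|$ and $k=0$, it is at most $2\ell+2h\le4\ell$.
If $\ell\le\frac N2|U_k|$ and $k\ge1$, it is at most $3\ell+|U_k|+2h\le(4+2/N)\ell$, because $\ell\ge|U_1|\ge Nh$.
\end{proof}

\subsection{Two facts on simultaneous approximation}

The first fact amounts to saying that $\ZZ^D$ has bases arbitrarily close to a totally irrational line.
It is known (see \cite{FF79}), and we give a short proof of the form we need.

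\begin{lemma}\label{l:basis}
Let $F\subseteq\RR$ be a finite set containing $1$, let $\Gamma$ be the group it generates and let $\epsilon>0$.
There is a $\ZZ$-basis $\omega_1,\ldots,\omega_D$ of $\Gamma$ whose coordinate maps $\chi_i:\Gamma\to\ZZ$ satisfy
\[
|\chi_i(\alpha)-\alpha\chi_i(1)|\le\epsilon,\qquad\alpha\in F,\quad1\le i\le D.
\]
\end{lemma}

\begin{proof}
Let $D$ be the rank of $\Gamma$.
The group $\Gamma^*=\Hom(\Gamma,\ZZ)$ is a lattice in $V=\Hom(\Gamma,\RR)$.
Consider on $V$ the seminorm $\cN(\chi)=\max_{\alpha\in F}|\chi(\alpha)-\alpha\chi(1)|$.
It vanishes at the inclusion $\iota:\Gamma\to\RR$, whose coordinates in a basis of $\Gamma^*$ are rationally independent.
By Kronecker's theorem $\Gamma^*+\RR\iota$ is dense in $V$, so $\Gamma^*$ is dense in $V$ for $\cN$.

Given $\chi\in\Gamma^*$, subdivide the segment $[0,\chi]$ finely and approximate the interior subdivision points by elements of $\Gamma^*$.
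This writes $\chi$ as a sum of elements of $\Gamma^*$ of seminorm at most $\epsilon/D$.
Hence there are $D$ linearly independent such elements $\psi_1,\ldots,\psi_D$.

For each $i$, choose $\chi_i=\lambda_1\psi_1+\cdots+\lambda_i\psi_i\in\Gamma^*$ with coefficients in $[0,1]$ and with $\lambda_i>0$ as small as possible.
Euclidean division on the last coefficient shows inductively that $\chi_1,\ldots,\chi_i$ is a basis of $\Gamma^*\cap(\RR\psi_1+\cdots+\RR\psi_i)$.
Thus $\chi_1,\ldots,\chi_D$ is a basis of $\Gamma^*$ with $\cN(\chi_i)\le\epsilon$, and we take the dual basis of $\Gamma$.
\end{proof}

The second fact produces return times of a rotation that are sparse, but not too sparse compared with their accuracy.
It is what allows us to avoid Diophantine conditions.
The proof relies on the standard pigeonhole estimates for Bohr sets (see \cite[Section 4.4]{TV06}).
We call a subset of $\RR^D$ \emph{$\eta$-dense} if every $y\in\RR^D$ satisfies $\|y-y'\|\le\eta$ for some $y'$ in it.

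\begin{lemma}\label{l:scales}
For all $D\ge1$ and $0<\epsilon<1$ there is $\eta>0$ with the following property.
Let $\xi\in\RR^D$ and let $M\ge1$ be an integer such that $\|M\xi\|\le\eta$ and $\{n\xi:0\le n<M\}$ is $\eta$-dense.
Then there are integers $M=M_0<M_1<M_2<\cdots$ such that
\[
\sum_{k\ge0}\frac{M_k}{M_{k+1}}\le\epsilon
\qquad\text{and}\qquad
\sum_{k\ge0}\frac{M_{k+1}}{M_k}\|M_k\xi\|\le\epsilon .
\]
\end{lemma}

\begin{proof}
Let $K=2^{D+1}$ and $\eta=2^{-i_0}$, where $i_0$ will be chosen below.
Define
\[
\phi_j=\min\{\|n\xi\|:K^jM\le n<K^{j+1}M\},\qquad j\ge0.
\]
By density, every interval of $M$ consecutive integers contains an $n$ with $\|n\xi\|\le\eta$.
Hence $\phi_j\le\eta$ for all $j$.

\begin{claim}
For every $i\ge1$, at most $Di$ indices $j$ satisfy $\phi_j>2^{-i}$.
\end{claim}

Indeed, put $\tau=2^{-i}$, and let $Z(x)$ be the number of integers $0\le n<x$ with $\|n\xi\|\le\tau$.
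In any interval of $x$ consecutive integers, at most $Z(x)$ integers $n$ have $n\xi$ in a given cube of side $\tau$ modulo $\ZZ^D$, as one sees by subtracting the least of them.
The torus is covered by $2^{Di}$ such cubes, and the set $\{y:\|y\|\le\tau\}$ by $2^D$ of them.
Therefore the densities $\beta_j=Z(K^jM)/(K^jM)$ satisfy
\[
2^{-Di}\le\beta_j\le1\qquad\text{and}\qquad\beta_{j'}\le2^D\beta_j,\qquad j'\ge j.
\]
If $\phi_j>\tau$, then $\beta_{j+1}=\beta_j/K$.
So if $j_1<\cdots<j_s$ are such indices, then $\beta_{j_1+1}\le1/2$ and $\beta_{j_{k+1}+1}\le\beta_{j_k+1}/2$.
It follows that $2^{-Di}\le2^{-s}$, proving the claim.

\medskip

Put $e_j=\max(\sqrt{\phi_j},2^{-j}\sqrt\eta)$.
Grouping the nonzero $\phi_j$ according to the interval $(2^{-i-1},2^{-i}]$ containing them, we get
\[
\sum_{j\ge0}e_j\le2\sqrt\eta+D\sum_{i\ge i_0}(i+1)2^{-i/2}.
\]
We choose $i_0$, depending only on $D$ and $\epsilon$, so that the right-hand side is at most $\epsilon/K^2$.

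Let $n_0=M$ and, for $j\ge1$, let $n_j$ realize the minimum defining $\phi_j$.
Then $\|n_j\xi\|\le e_j^2$ and $n_j<n_{j+1}\le K^2n_j$ for all $j\ge 0$.
We extract $(M_k)$ from this sequence.
Start with $M_0=n_0$.
If $M_k=n_j$, let $M_{k+1}$ be the first term which is at least $n_j/e_j$.
Then $1/e_j\le M_{k+1}/M_k\le K^2/e_j$, so the $k$th terms of the two series are at most $e_j$ and $K^2e_j$.
Each $j$ is used at most once, and the lemma follows.
\end{proof}

\subsection{Layered words adapted to a group}

We now construct the spacer word for one step.
The order of the quantifiers matters.
The set $F'$ and the constant $\kappa$ are fixed before the target set $H'$, which will depend on them in the induction.

\begin{proposition}\label{p:step}
Let $E$ be a dense subgroup of $\RR$ containing $\ZZ$, let $F\subseteq E$ be finite, and let $0<\delta<1$ and $N\ge2$.
There is a syndetic set $H$ of positive integers such that, for each $h\in H$, there are a finite set $F'\subseteq E$ and $\kappa>0$ with the following property.

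For every syndetic set $H'$ and every large enough integer $Q$, there is an $N$-layered word $u$ with $|u|=Q$ and $\langle u\rangle_h\in H'$ such that the set $C'$ of $h$-positions of its core satisfies:
\begin{enumerate}[label=(\roman*)]
\item $\#C'\ge(1-\delta)Q$;
\item $\|z\|_F\le\delta$ for all $z\in C'-C'$;
\item $\|z+j\|_{F'}>\kappa$ for all $z\in C'-C'$ and all integers $0<|j|\le(1-\delta)h$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: constants and basis.}
We may assume $1\in F$.
Put $D_0=\#F+1$, choose an integer $P\ge(D_0+2)/\delta$, so that $P\ge 4$, and set
\[
\rho=1/P,\qquad\Lambda=4P(N+1),\qquad\epsilon=\rho/(4\Lambda).
\]
Take $\eta$ for which Lemma~\ref{l:scales} holds with this $\epsilon$ in all dimensions $D\le D_0$.
Let $R=\max(\Lambda,2/\eta)$ and choose $\alpha_0\in E$ with $0<\alpha_0<1/(2R)$.

Apply Lemma~\ref{l:basis} to $F\cup\{\alpha_0\}$.
We obtain $D\le D_0$, a basis $\omega=(\omega_1,\ldots,\omega_D)$ and integers $r_i=\chi_i(1)$ with
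\begin{equation}\label{eq:basis}
|\chi_i(\alpha)-\alpha r_i|\le\min(\delta/D_0,\alpha_0/2),\qquad\alpha\in F\cup\{\alpha_0\},\quad 1\le i\le D.
\end{equation}
The vector $r=(r_1,\ldots,r_D)$ satisfies $r\cdot\omega=1$.
After changing signs and reordering the basis, we have $0\le r_i\le r_1$ for all $i$, and $r_1\ge1$.
By \eqref{eq:basis} the integer $\chi_1(\alpha_0)$ is positive, and then $\alpha_0r_1\ge1/2$.
Hence $r_1\ge R$.
We put $L=2Pr_1$.
Since $D\le P$,
\begin{equation}\label{eq:r}
|r\cdot y|\le\tfrac L2|y|,\qquad y\in\RR^D.
\end{equation}

\emph{Step 2: the set $H$.}
Let $\xi^*=(L^{-1},L^{-2},\ldots,L^{-D})$.
The linear flow of direction $\omega$ on $\RR^D/\ZZ^D$ is minimal, so the open set
\[
\mathcal O=\{t>2L/\delta:\|t\omega-\xi^*\|<L^{-D-1}\}
\]
meets every long enough open interval of positive reals.
Since $E$ is dense, the positive numbers $t$ with $1/t\in E$ are dense in $(0,+\infty)$.
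Therefore
\[
H=\{\lfloor t\rfloor:t\in\mathcal O,\ 1/t\in E\}
\]
is syndetic.
Fix $h\in H$ and a corresponding $t$.
We let $F'=\{1/t,\omega_1,\ldots,\omega_D\}$ and choose $\kappa>0$ so small that
\begin{equation}\label{eq:kappa}
\kappa<\delta/2,\qquad\kappa(1+t|\omega|)<\rho/4,\qquad\kappa t+L\kappa(1+t|\omega|)<1 .
\end{equation}

Let $\xi\in t\omega+\ZZ^D$ be the vector with $|\xi-\xi^*|<L^{-D-1}$, and put $\theta=r\cdot\xi$.
Then $\theta\equiv t\pmod1$, because $r\cdot\omega=1$.
Moreover $L^{-i}/2\le\xi_i\le2L^{-i}$, so $r_1/(2L)\le\theta\le4r_1/L$.
Consequently,
\begin{equation}\label{eq:theta}
\rho/4\le\theta\le1/2\qquad\text{and}\qquad t=h+\theta .
\end{equation}

\emph{Step 3: the lengths of the layers.}
For $0\le n<L^D$, the fractional part of $n/L^i$ lies in $[x/L,(x+1)/L)$, where $x$ is the digit of $L^{i-1}$ in the expansion of $n$ in base $L$.
So $\{n\xi^*:0\le n<L^D\}$ is $(1/L)$-dense, and $\{n\xi:0\le n<L^D\}$ is $(2/L)$-dense.
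Also $\|L^D\xi\|\le1/L$ and $2/L\le\eta$.
Thus Lemma~\ref{l:scales} applies with $M=L^D$ and gives a sequence $(M_k)$.
We define
\[
L_k=\begin{cases}L^k&\text{if }k<D,\\ M_{k-D}&\text{if }k\ge D,\end{cases}
\qquad
m_k=\begin{cases}L-2r_1=(1-\rho)L&\text{if }k<D,\\ \lfloor L_{k+1}/L_k\rfloor-\Lambda&\text{if }k\ge D.\end{cases}
\]
The integers $m_k$ are positive, since $L_{k+1}/L_k\ge1/\epsilon$ for $k\ge D$.
Put $J_k=L_{k+1}-m_kL_k$.
For $k<D$ we have $J_k=2r_1L_k=\rho L_{k+1}$, and for $k\ge D$ we have $\Lambda L_k\le J_k\le(\Lambda+1)L_k$.
Hence
\begin{equation}\label{eq:J}
J_k\ge\Lambda L_k\quad\text{for all }k\ge 0,\qquad\text{and}\qquad\sum_{k\ge0}\frac{J_k}{L_{k+1}}\le(D+1)\rho .
\end{equation}

Let $y_k=(y_{k,1},\ldots,y_{k,D})$ be the representative of $L_k\xi$ modulo $\ZZ^D$ in $[-\frac12,\frac12)^D$.
In particular, $y_0=\xi$ and $y_1=L\xi-(1,0,\ldots,0)$.

\begin{claim}\label{cl:box}
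For $1\le i\le D$ we have $\sum_{k\ge0}(m_k-1)|y_{k,i}|\le1-\rho/2$.
\end{claim}

Indeed, $|y_{k,i}|\le L^{k-i}+L^{k-D-1}$ if $k<i$, and $|y_{k,i}|\le L^{k-D-1}$ if $i\le k<D$.
So the terms with $k<D$ contribute at most
\[
\frac{m_0-1}{L-1}\Big(1+\frac1L\Big)\le(1-\rho)\Big(1+\frac1L\Big)\le1-\rho+\frac\rho4 .
\]
By Lemma~\ref{l:scales}, the other terms contribute at most $\epsilon\le\rho/4$.
This proves the claim.

\medskip

\emph{Step 4: the layers.}
We prescribe the number of ones in $u_k$ to be the integer
\[
o_k=r\cdot(L_k\xi-y_k)=\theta L_k-r\cdot y_k .
\]
Note that $o_0=0$ and $o_1=r_1$.
Accordingly, we set $c_k=o_{k+1}-m_ko_k$ and $b_k=J_k-c_k$.

\begin{claim}
For all $k\ge0$ we have $b_k,c_k\ge NL_k$.
\end{claim}

Indeed, $b_0=c_0=r_1\ge N$.
Let $k\ge1$.
Claim~\ref{cl:box} gives $m_k|y_k|\le3/2$, so by \eqref{eq:r}
\[
|c_k-\theta J_k|=|r\cdot(m_ky_k-y_{k+1})|\le L\le L_k .
\]
By \eqref{eq:theta} and \eqref{eq:J}, both $\theta J_k$ and $(1-\theta)J_k$ are at least $\rho\Lambda L_k/4=(N+1)L_k$.
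The claim follows.

\medskip

Let $(u_k)_{k\ge0}$ be given by \eqref{eq:layered} with these parameters.
By induction, $u_k$ has length $L_k$ and contains $o_k$ ones.
Hence
\begin{equation}\label{eq:weight}
\langle u_k\rangle_h=hL_k+o_k=tL_k-r\cdot y_k .
\end{equation}

\emph{Step 5: the last layer.}
Let $H'$ be syndetic.
For large $Q$, define $K$ by $\Lambda L_K\le Q<\Lambda L_{K+1}$, and put
\[
m=\lfloor Q/L_K\rfloor-3N\ge1,\qquad J=Q-mL_K .
\]
Then $3NL_K\le J\le(3N+1)L_K\le\rho Q$.
As $Q\to+\infty$ we have $K\to+\infty$, and $m|y_K|\le\Lambda(L_{K+1}/L_K)|y_K|\to0$ by Lemma~\ref{l:scales}.
So for all large enough $Q$ we have $m|y_K|\le\rho/4$, and there is an integer $c\in[NL_K,2NL_K]$ with $hQ+mo_K+c\in H'$.
The word
\[
u=0^{J-c}u_K^m1^c
\]
is then $N$-layered, with $|u|=Q$ and $\langle u\rangle_h\in H'$.

\emph{Step 6: proof of (i), (ii) and (iii).}
Property (i) follows from \eqref{eq:J}, since
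\[
\frac{\#C'}{Q}=\Big(1-\frac JQ\Big)\prod_{k<K}\Big(1-\frac{J_k}{L_{k+1}}\Big)\ge1-(D+2)\rho\ge1-\delta .
\]

Let $z\in C'-C'$.
By \eqref{eq:core}, $z=\sum_{k\le K}x_k\langle u_k\rangle_h$ for some integers with $|x_k|<m_k$ for $k<K$ and $|x_K|<m$.
Put $I=\sum_kx_kL_k$ and $y=\sum_kx_ky_k$.
From \eqref{eq:weight}, Claim~\ref{cl:box} and the bound $m|y_K|\le\rho/4$, we get
\begin{equation}\label{eq:z}
z=tI-r\cdot y,\qquad tI\omega\equiv y\pmod{\ZZ^D},\qquad|y|\le1-\rho/4 .
\end{equation}
For $\alpha\in F$, write $\chi(\alpha)=(\chi_i(\alpha))_i\in\ZZ^D$, so that $\alpha=\chi(\alpha)\cdot\omega$.
Then
\[
z\alpha=\chi(\alpha)\cdot(tI\omega)-\alpha\,r\cdot y\equiv(\chi(\alpha)-\alpha r)\cdot y\pmod1 ,
\]
and (ii) follows from \eqref{eq:basis}.

Finally, let $j$ be an integer with $|j|\le(1-\delta)h$ and $\|z+j\|_{F'}\le\kappa$.
We must show that $j=0$.
Put $s=j-r\cdot y$, so that $z+j=tI+s$.
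We first use the frequency $1/t$, which gives $\|s/t\|\le\kappa<\delta/2$.
Since $|s|\le(1-\delta)t+L\le(1-\delta/2)t$, this forces $|s|\le\kappa t$.
We next use the frequencies $\omega_i$.
By \eqref{eq:z}, $(z+j)\omega\equiv y+s\omega$ modulo $\ZZ^D$, so $\|y\|\le\kappa(1+t|\omega|)<\rho/4$.
Since $|y|\le1-\rho/4$, this forces $|y|\le\kappa(1+t|\omega|)$.
By \eqref{eq:r} and \eqref{eq:kappa} we conclude that $|j|\le|s|+|r\cdot y|<1$.
This proves (iii).
\end{proof}

\section{Realization results}\label{s:realization}

\subsection{Ferenczi models for systems with discrete spectrum}

We iterate Proposition~\ref{p:step}.
In view of the classification below, we allow any topological rank.

\begin{proposition}\label{p:dense}
Let $E$ be a countable dense subgroup of $\RR$ containing $\ZZ$, and let $d\ge2$.
Let $(P_k)_{k\ge0}$ be a strictly increasing sequence of positive integers, each dividing the next.
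There is a clean sequence $\WW$ with spacers in $\{0,\ldots,d-1\}$ such that:
\begin{enumerate}
\item $\cA_\WW=\{0,\ldots,d-1\}$ and $\cA_\mu=\{0\}$;
\item $(X_\WW,S,\mu)$ is isomorphic to $R_E$;
\item each product $|v_0|\cdots|v_n|$ is a term of $(P_k)_{k\ge 0}$;
\item if $d=2$, then $v_n$ is $(n+6)$-layered for every $n\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Enumerate $E=\{\alpha_1,\alpha_2,\ldots\}$ and put $N_n=n+d+4$.
The first $d-2$ letters of an $N_n$-layered word $u$ are zeros outside the core.
Let $\widehat u$ be the word obtained by replacing them with $2,3,\ldots,d-1$.
This adds the constant $\Delta=2+\cdots+(d-1)$ to the weight and to all positions of the core.
If $d=2$, then $\widehat u=u$ and $\Delta=0$.

Let $F_1=\{\alpha_1\}$ and $\delta_1=1/2$.
Once $F_n$ and $\delta_n$ are defined, $H_n$ denotes the syndetic set given by Proposition~\ref{p:step} for $(F_n,\delta_n,N_n)$.
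To start, choose a large term $Q$ of $(P_k)$ and $c\in[N_0,Q-N_0-1]$ with $Q+c+\Delta-1\in H_1$.
The word $u=0^{Q-c}1^c$ is $N_0$-layered, and we let $v_0=\widehat u$.
By \eqref{eq:height}, $h_1\in H_1$.

Suppose that $F_n$, $\delta_n$ and $v_0,\ldots,v_{n-1}$ are defined and that $h_n\in H_n$.
Let $F'$ and $\kappa$ be given by Proposition~\ref{p:step} for $h=h_n$, and set
\[
F_{n+1}=F_n\cup F'\cup\{\alpha_{n+1}\},\qquad\delta_{n+1}=\tfrac12\min(\delta_n,\kappa).
\]
This determines $H_{n+1}$.
Now take $H'=H_{n+1}+1-\Delta$ and a large $Q$ such that $|v_0|\cdots|v_{n-1}|Q$ is a term of $(P_k)$.
Let $u$ be the word given by Proposition~\ref{p:step}, and put $v_n=\widehat u$ and $C_n'=C'+\Delta\subseteq C_n$.
By \eqref{eq:height}, $h_{n+1}\in H_{n+1}$, so the induction continues.

Properties (i), (ii) and (iii) give the hypotheses of Proposition~\ref{p:criterion}, whence (2).
All values $0,\ldots,d-1$ occur as spacers at each step.
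Since the core consists of zeros, \eqref{eq:nu} gives $\nu_n(0)\ge1-\delta_n$.
This proves (1).
Statements (3) and (4) hold by construction.
\end{proof}

\begin{theorem}\label{t:main}
Every aperiodic ergodic system with discrete spectrum on a standard probability space is measurably isomorphic to a minimal Ferenczi subshift $(X_\WW,S,\mu)$ such that:
\begin{enumerate}
\item all spacers belong to $\{0,1\}$;
\item $p_{X_\WW}(\ell)\le5\ell$ for all $\ell\ge1$, and $\limsup_{\ell\to+\infty}p_{X_\WW}(\ell)/\ell\le4$;
\item $X_\WW$ is topologically weakly mixing and has topological rank two.
\end{enumerate}
Moreover, the Toeplitz system induced on $[0]$ can be chosen measurably isomorphic to any prescribed infinite odometer.
\end{theorem}

\begin{proof}
Let $E$ be the group of eigenvalues of the system, and write the odometer as $\varprojlim\ZZ/P_k\ZZ$.
Proposition~\ref{p:dense} with $d=2$ gives the isomorphism and (1).
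By Lemma~\ref{l:complexity},
\[
p_{X_\WW}(\ell)\le\Big(4+\frac6{n+6}\Big)\ell,\qquad h_n\le\ell<h_{n+1},\quad n\ge0,
\]
which gives (2) since $h_0=1$.
The remaining statements follow from Proposition~\ref{p:known}.
\end{proof}

In particular, every irrational number is a measurable eigenvalue of some minimal Ferenczi subshift.
Transporting the cylinder $[0]$ by the isomorphism gives the following consequence, in which the bound does not depend on the dimension.

\begin{corollary}\label{c:torus}
For every minimal translation of $\RR^D/\ZZ^D$, there is a partition into two Borel sets which is generating for the Haar measure and for which almost every itinerary has at most $5\ell$ factors of each length $\ell\ge1$.
\end{corollary}

\begin{remark}
\noindent
\begin{enumerate}
\item The partition in Corollary~\ref{c:torus} is only required to be measurable.
It need not come from a piecewise translation of a fundamental domain, so the lower bound $D\ell+1$ of \cite{BB13} does not apply.
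\item Linear growth is the slowest possible for an aperiodic subshift, by the Morse--Hedlund theorem.
Furthermore, an infinite minimal subshift with $\limsup p_X(\ell)/\ell<3/2$ has all its eigenvalues in $\QQ+\QQ\alpha$ for some $\alpha$ \cite{CP23}.
So the constant $4$ in Theorem~\ref{t:main} cannot be replaced by a number smaller than $3/2$, even if all minimal subshifts are allowed.
We do not know the optimal constant.
\end{enumerate}
\end{remark}

\subsection{Classification of the groups of eigenvalues}

The necessity of the conditions below is essentially contained in \cite{GZ19,AD23}.
The new part is that there is no other restriction.

\begin{theorem}\label{t:classification}
Let $d\ge2$ and $1\le d'\le d$, and let $\ZZ\subseteq\Ec\subseteq E$ be subgroups of $\RR$.
There is a minimal Ferenczi subshift $X_\WW$, with $\WW$ clean, such that
\[
d_\WW=d,\qquad d_{\WW_\mu}=d',\qquad\Ec(X_\WW)=\Ec,\qquad E(X_\WW)=E
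\]
if and only if $\Ec$ is cyclic and one of the following holds:
\begin{enumerate}
\item $d'=d$ and $E=\Ec$;
\item $2\le d'<d$ and $E$ is cyclic;
\item $d'=1$ and $E$ is countable.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with necessity.
The group $E(X_\WW)$ is countable, and $\Ec(X_\WW)$ is cyclic by Proposition~\ref{p:known}.
If $\cA_\mu$ contains two elements $a<b$, Lemma~\ref{l:veech} gives $(b-a)\alpha\in\ZZ$ for all $\alpha\in E(X_\WW)$, so this group is cyclic.
Its elements are then rational, and the same lemma gives $(h_n+a')\alpha\in\ZZ$ for all $a'\in\cA_\mu$ and all large $n$.
If $d'=d$, this means that $\alpha\in\Ec(X_\WW)$.

For sufficiency, suppose first that $\Ec=\ZZ$.
If $E$ is dense, then $d'=1$ and we conclude by Propositions~\ref{p:dense} and~\ref{p:known}.
Otherwise $E=\frac1e\ZZ$ for some $e\ge1$.
Let $\cA'=\{0,e,\ldots,(d'-1)e\}$ and choose a set $\cA\subseteq\NN$ with $d$ elements containing $\cA'\cup\{1\}$.
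This is possible because $e=1$ when $d'=d$.
Let $U$ and $V$ be the words listing the elements of $\cA'$ and $\cA$, respectively.
We define $\WW$ by
\[
v_0=0^{3e-1}1,\qquad v_n=U^{2M_n}\,1^e\,U^{2M_n}\,V^e\,1,\qquad M_n=2^n,\quad n\ge1.
\]
Then $\cA_\WW=\cA$, so $\Ec(X_\WW)=\ZZ$.
By \eqref{eq:nu}, $\WW$ is clean with $\cA_\mu=\cA'$.

\begin{claim}
We have $E(X_\WW)=\frac1e\ZZ$.
\end{claim}

Indeed, $e$ divides $h_n$ for all $n\ge1$, by induction.
So all letters in the two blocks $U^{2M_n}$ have $h_n$-positions divisible by $e$, and only $e+ed+1$ letters of $v_n$ lie outside these blocks.
The first part of Proposition~\ref{p:criterion}, with $F_n=\{1/e\}$ and $\delta_n=(e+ed+1)2^{-n}$, shows that $1/e\in E(X_\WW)$.

Conversely, let $\alpha\in E(X_\WW)$ and $g_n=\langle U\rangle_{h_n}$.
The set $C_n$ has $4d'M_n+e+ed+1$ elements, and it contains
\[
ig_n\qquad\text{and}\qquad(2M_n+i)g_n+e(h_n+1),\qquad0\le i\le2M_n .
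\]
Hence, both for $t_n=M_ng_n$ and for $t_n=M_ng_n+e(h_n+1)$, at least $M_n$ elements $s\in C_n$ satisfy $s+t_n\in C_n$.
By \eqref{eq:towers}, Lemma~\ref{l:veech} applies to these two sequences, so $\|e(h_n+1)\alpha\|\to0$.
It also gives $\|h_n\alpha\|\to0$, because $0\in\cA_\mu$.
Thus $e\alpha\in\ZZ$, and the claim is proved.

\medskip

Finally, suppose that $\Ec=\frac1r\ZZ$ with $r\ge2$.
The pair $(\ZZ,rE)$ satisfies the same condition as $(\Ec,E)$, so it is realized by some clean $\WW=(w_n)_{n\ge 0}$ with the given $d$ and $d'$.
Let $\zeta$ be the morphism $0\mapsto0^r$, $1\mapsto1^r$, and define $\WW'$ by $w_0'=0$ and $w_n'=\zeta(w_n)$ for $n\ge1$.
For $n\ge1$ its parameters are $q_n$ and $ra_{n,i}$.
By \eqref{eq:nu}, $\WW'$ is clean with the same values $d$ and $d'$.

The sets $S^i\zeta(X_\WW)$, $0\le i<r$, cover $X_{\WW'}$.
They are disjoint, since any occurrence of $01$ determines $i$.
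As $\zeta$ is injective and $S^r\circ\zeta=\zeta\circ S$, the system $X_{\WW'}$ is a tower of constant height $r$ over $X_\WW$.
So $\alpha$ is a measurable (resp.\ continuous) eigenvalue of $X_{\WW'}$ if and only if $r\alpha$ is one of $X_\WW$.
We conclude that $\Ec(X_{\WW'})=\Ec$ and $E(X_{\WW'})=E$.
\end{proof}

\end{document}
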